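\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{{\bf 1}}
\newcommand{\bpf}{\noindent{\sc Proof }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{The height process of a continuous state branching process with interaction in the branching mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a continuous state population in which the drift, the diffusion coefficient and the L\'evy measure of an individual all depend on the mass of the individuals to its left. We give an equation for the height process of its genealogical forest, cut at an arbitrary height. This equation has a solution if and only if the branching mechanism, summed over any interval of the population, has infinite variation. The solution is unique in law, and its local times satisfy a pathwise version of the second Ray--Knight theorem. This extends a theorem of Li, Pardoux and Wakolbinger \cite{LPW}, in which only the drift interacts, and which requires a diffusion part and a first moment.
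\end{abstract}

{\sc Keywords} Nonlinear branching process, Population dynamics with interaction, Height process, Ray--Knight theorem

{\sc AMS Subject Classification} Primary 60J80; 60J55; 60H10; Secondary 92D25

\section{Introduction}
A continuous state population whose reproduction depends on its size can be modelled by the SDEs, indexed by $x\ge0$,
\begin{equation}\label{Z}
\begin{split}
Z^x_t&=x+\int_0^tf(Z^x_r)dr+\int_0^t\!\int_0^{Z^x_r}\!\sqrt{2\beta(u)}\,W(dr,du)\\
&\quad+\int_0^t\!\int_0^{Z^x_{r-}}\!\!\int_0^1z\widetilde M(dr,du,dz)+\int_0^t\!\int_0^{Z^x_{r-}}\!\!\int_1^\infty zM(dr,du,dz).
\end{split}
\end{equation}
Here $f(z)=\int_0^zb(u)du$, $W$ is a space--time white noise, and $M$ is an independent Poisson random measure with intensity $dr\,du\,\pi(u,dz)$, whose compensated version is $\widetilde M$. The variable $u$ is the \emph{rank} of an individual, that is, the mass of its contemporaries to its left. An individual of rank $u$ reproduces according to the mechanism
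\[
\psi_u(\lambda)=-b(u)\lambda+\beta(u)\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z\1_{z\le1})\pi(u,dz).
\]
The functions $b$ and $\beta\ge0$ and the kernel $\pi$ are only required to be Borel. Put $\bar\pi_c(z)=\sup_{u\le c}\pi(u,(z,\infty))$. We assume throughout that, for all $c>0$,
\begin{equation}\label{hyp}
\sup_{u\le c}\,(|b(u)|+\beta(u))<\infty,\qquad\int_0^1z\bar\pi_c(z)dz<\infty,\qquad\lim_{z\to\infty}\bar\pi_c(z)=0,
\end{equation}
and that the processes $Z^x$ do not explode.

Li, Pardoux and Wakolbinger \cite{LPW} treat the case where $\beta>0$ and $\pi$ do not depend on $u$, $\int_1^\infty z\pi(dz)<\infty$, and $f'$ is continuous and bounded above. The choice $2\beta=\gamma_1'$, $\pi(u,dz)=\gamma_2'(u)\pi(dz)$ gives the nonlinear branching processes of Li, Yang and Zhou \cite{LYZ}, with nondecreasing and locally Lipschitz branching rates $\gamma_1,\gamma_2$.

Our aim is to construct the height process $H$ of the genealogical forest of this population. As in \cite{LPW}, $s$ denotes the exploration time and $t$ the real time. We cut the forest at a height $a\in(0,\infty]$. Let $L^t(s)$, $0\le t\le a$, be the local time (the occupation density) of $H$, with the convention $L^\infty=0$. The individual explored at time $s$ has height $H_s$ and rank $U_s=L^{H_s}(s)$. The first equation is
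\begin{equation}\label{xi}
\xi_s=\int_0^sb(U_r)dr+\int_0^s\!\sqrt{2\beta(U_r)}\,dB_r+\int_0^s\!\int_0^1z\widetilde N(dr,dz)+\int_0^s\!\int_1^\infty zN(dr,dz),
\end{equation}
where $B$ is a Brownian motion and $N$ is a point measure with compensator $dr\,\pi(U_r,dz)$. The mass which has been born above level $t$, and is waiting to be explored at time $s$, is
\[
Y^t_s=\int_0^s\1_{H_r>t}\,d\xi_r+L^t(s)-L^a(s).
\]
The second equation says that waiting masses are nonnegative, and that the exploration is depth--first: for all $0\le t\le t'\le a$, a.s.,
\begin{equation}\label{bal}
Y^t\ge Y^{t'}\ge0,\qquad\int Y^t_s\,dL^t(s)=0.
\end{equation}

By a \emph{solution} we mean a weak solution of \eqref{xi}--\eqref{bal} with the following regularity. The process $H$ is predictable. Its local time is adapted, jointly measurable, continuous and nondecreasing in $s$, and starts from $0$. The process $U$ is locally essentially bounded. The solution lives on an interval $[0,\zeta)$, where $L^0(\zeta-)=\infty$ if $\zeta<\infty$. We identify processes $H$ which agree for a.e. $s$, and we put $S_x=\inf\{s:L^0(s)>x\}$.

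In the setting of \cite{LPW}, with $a=\infty$, the Tanaka formula of their Proposition 3.17 reads
\[
Y^t_s=\beta(H_s-t)^++\int_0^s\!\int_0^\infty\1_{H_r>t}\Big(z+\inf_{[r,s]}\xi-\xi_r\Big)^+N(dr,dz).
\]
So their height process satisfies \eqref{bal}. For $a<\infty$, our $H$ is the height process reflected below $a$, which Delmas \cite{De} introduced for ordinary branching processes.

Our main result is Theorem \ref{main}. Put $v(u)=\infty$ if $\beta(u)>0$, and $v(u)=\int_0^1z\pi(u,dz)$ otherwise. For $a<\infty$, a solution exists \emph{if and only if}
\begin{equation}\label{V}
\int_Iv(u)du=\infty\quad\text{for every nonempty open interval }I\subset\R_+.
\end{equation}
Under \eqref{V}, a solution with $a=\infty$ exists if and only if
\begin{equation}\label{F}
\P\Big(\int_0^\infty Z^x_tdt<\infty\Big)>0\quad\text{for some }x>0.
\end{equation}
The solution is unique in law. On $\{S_x<\infty\}$ we have $L^t(S_x)=Z^x_t$, where \eqref{Z} is driven by a noise built from $(H,\xi)$. Moreover, $H$ is obtained from the path $X=\xi-L^a$ by the formula of Le Gall and Le Jan \cite{LL}, although $X$ is not a L\'evy process:
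\begin{equation}\label{LJ}
A^\eps_s:=\frac1\eps\int_0^s\1_{\{X_r<\inf_{[r,s]}X+\eps\}}dr\longrightarrow H_s\quad\text{as }\eps\to0,
\end{equation}
locally in $d\P\times ds$--measure. If $a=\infty$ and $v=\infty$ a.e., then \eqref{LJ} may replace \eqref{bal} in the definition of a solution.

For the processes of \cite{LYZ}, condition \eqref{V} means that $\gamma_1+\gamma_2$ is strictly increasing if $\int_0^1z\pi(dz)=\infty$, and that $\gamma_1$ is strictly increasing otherwise. Both \eqref{V} and \eqref{F} hold in the setting of \cite{LPW}. We make no claim about continuity of $H$, which can fail even for L\'evy processes \cite{DLG}, nor about pathwise uniqueness for given $(B,N)$.

Ray--Knight theorems with interaction were proved for diffusions by Le, Pardoux and Wakolbinger \cite{LePW} and by Ba and Pardoux \cite{BP}. With jumps, they were proved in \cite{LPW} by Girsanov's theorem, and by Berestycki, Fittipaldi and Fontbona \cite{BFF} by pruning a L\'evy forest. The latter work allows $\beta=0$, under Grey's condition and for concave $f$. In all these papers the interaction acts on the drift only. Neither method is available when $\beta$ varies, since a change of measure or a pruning leaves the diffusion coefficient unchanged.

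We work instead with the noise of \eqref{Z}, and several ideas come from elsewhere. The transport of the noise by the map $s\mapsto(H_s,U_s)$ is due to A\"id\'ekon, Hu and Shi \cite{AHS}. It was extended to L\'evy forests without interaction by Li, Li and Zhang \cite{LLZ}. T\'oth and Werner \cite{TW} built a process from its local time lines, and Yu \cite{Yu} did so for a family of continuous flows whose noise depends on the rank. Our explored regions are local sets in the sense of Schramm and Sheffield \cite{SS}, and our uniqueness proof is in the spirit of their proof that the free field determines its contour lines. The marks used for \eqref{LJ} are suggested by Warren \cite{Wa} and by Abraham, Delmas and Voisin \cite{ADV}.

Section \ref{sflow} contains two estimates for the flow \eqref{Z}. In Section \ref{sexp} we show that the noise has a unique depth--first exploration, whether or not \eqref{V} holds, and we prove the Ray--Knight theorem for it. In Section \ref{sH} we decide when this exploration is given by a height process. We treat successively the cases of finite and of infinite variation, then formula \eqref{LJ}, and finally the general case of unbounded coefficients.

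\section{The population sizes as a flow}\label{sflow}
We gather the driving terms of \eqref{Z} into the random measure
\[
\Lambda(dt,du)=b(u)dt\,du+\sqrt{2\beta(u)}\,W(dt,du)+\int_0^1z\widetilde M(dt,du,dz)+\int_1^\infty zM(dt,du,dz).
\]
Its law is determined by $\E e^{i\Lambda(\phi)}=\exp\int\Psi_\phi$, where $\Psi_\phi(t,u)=\psi_u(-i\phi(t,u))$ and $\phi$ is a step function with bounded support. A random measure with this law is called a \emph{noise}. The \emph{line} issued from $(t_0,y)$ is the solution of
\[
Z_{t_0,t}(y)=y+\int_{t_0}^t\int_0^{Z_{t_0,r-}(y)}\Lambda(dr,du),\qquad t\ge t_0,
\]
so that $Z^x_t=Z_{0,t}(x)$. By Theorems 2.3 and 2.5 of Dawson and Li \cite{DL}, applied after truncation, this equation has a pathwise unique strong solution, and $y\le y'$ implies $Z_{t_0,\cdot}(y)\le Z_{t_0,\cdot}(y')$ a.s.

Lines are strong Markov processes without negative jumps. An integrable line tends to $0$. Indeed, it would otherwise cross some interval downwards infinitely often, and these crossings have i.i.d. positive durations.

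\emph{Until Subsection \ref{sgen} the coefficients are bounded.} By this we mean that $b$, $\beta$ and the jump sizes are bounded, and that $\int_0^\infty z\sup_u\pi(u,(z,\infty))dz<\infty$. We then compensate all the jumps, and change $b$ and $f$ accordingly. We put $\theta=\sup|b|$ and $\psi^0_u(\lambda)=\psi_u(\lambda)+b(u)\lambda\ge0$. The ratio $\psi^0_u(\lambda)/\lambda$ increases with $\lambda$, and its limit is at least $v(u)$.

\begin{lemma}\label{occ}
Assume \eqref{V}. Let $w:\R_+\to[0,\infty]$ be Borel, with infinite integral over every nonempty open interval. Then $\int_0^tw(Z^y_r)dr=\infty$ a.s., for all $y,t>0$.
\end{lemma}
\bpf Fix $0<y_0<y_1$, and let $\tau=\inf\{r:Z^{y_1}_r<y_0\}$. For Borel $g\ge0$, put $p(g)=\E\exp(-\int_0^\tau(1+g)(Z^{y_1}_r)dr)$. We claim that
\begin{equation}\label{pw}
p(g)\int_{y_0}^{y_1}(x-y_0)g(x)dx\le C,
\end{equation}
where $C$ does not depend on $g$.

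Let $g$ first be bounded and continuous. Keep $b$, and replace $(\beta,\pi)$ by $(0,\pi^\eps)$, where
\[
\pi^\eps(u,dz)=\1_{z>\eps}\pi(u,dz)+2\beta(u)\eps^{-2}\delta_\eps(dz).
\]
Put $\Pi_x(r)=\int_0^x\pi^\eps(u,(r,\infty))du$. Between its jumps, the new process moves with velocity $-d(x)$, where $d(x)=\int_0^\infty\Pi_x(r)dr-f(x)$. By \eqref{V}, $d\ge1$ on $[y_0,y_1]$ for small $\eps$.

Kill this process at rate $1+g$, and also at time $\tau$. Its mean occupation measure has a density $G$ on $(y_0,y_1)$, and $d(x)G(x)$ is the mean number of downcrossings of $x$. There are at least as many downcrossings as upcrossings, and one more if $y_0$ is reached. With $p^\eps$ the analogue of $p$, this gives
\[
d(x)G(x)\ge p^\eps(g)+\int_{y_0}^xG(z)\Pi_z(x-z)dz\quad\text{for a.e. }x\in(y_0,y_1).
\]
On the other hand, for $h(x)=(x-y_0)^+$,
\begin{align*}
&d(x)h(x)-\int_{y_0}^xh(z)\Pi_z(x-z)dz\\
&\quad=-f(x)h(x)+\int_0^\infty[h(x)-h(x-r)]\Pi_x(r)dr+\int_0^{x-y_0}\!h(x-r)[\Pi_x-\Pi_{x-r}](r)dr.
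\end{align*}
This is at most $C=\theta y_1^2+2y_1\sup_\eps\int_0^\infty r\sup_u\pi^\eps(u,(r,\infty))dr<\infty$. For fixed $\eps$ the kernel $\Pi$ is bounded, so Gronwall's lemma applied to $(p^\eps(g)h/C-G)^+$ gives $G\ge p^\eps(g)h/C$. Since $\int gG\le1$, \eqref{pw} holds for $p^\eps$.

As $\eps\to0$ the characteristics converge locally uniformly, so the process converges in law to $Z^{y_1}$ \cite[Theorem IX.4.8]{JS}. The time $\tau$ is an upper semicontinuous functional of the path. Hence $p(g)\le\liminf p^\eps(g)$, and \eqref{pw} follows.

A bounded Borel $g$ is a bounded limit of continuous functions, a.e. for both Lebesgue measure and the measure $\E\int_0^\infty e^{-r}\1_{\{Z^{y_1}_r\in\cdot\}}dr$. So \eqref{pw} holds for such $g$, and then for all $g$ by monotone convergence. In particular $p(w)=0$. Thus $\int w(Z_r)dr$ is a.s. infinite over any completed passage from $y_1$ down to $y_0$.

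By \eqref{V}, $Z^y$ has infinite variation on $[0,t]$, so it is not monotone there. It therefore makes such a passage, with rational $y_0<y_1$, between some rational time and $t$. The strong Markov property concludes the proof. \epf

\begin{lemma}\label{gap}
Assume \eqref{V}, and fix $t>0$. There are Borel functions $\Phi_\eta:(0,\infty)\to[0,1]$, tending to $0$ pointwise as $\eta\to0$, such that for all $y,\delta>0$ and $0<\eta\le1$ the process $V=Z^{y+\delta}-Z^y$ satisfies
\[
\P\Big(\sup_{r\le t}V_r>\eta\Big)\le e^{\theta t}\delta/\eta,\qquad
\E\Big[V_t\,;\ \sup_{r\le t}V_r\le\eta\Big]\le e^{1+\theta t}\delta\,\Phi_\eta(y).
\]
\end{lemma}
\bpf The first bound holds because $e^{-\theta r}V_r$ is a supermartingale.

For the second, take an independent copy of $\Lambda$, and exchange the two noises on $\{u>Z^y_{r-}\}$. This set is predictable, so we obtain two independent noises. The first drives $Z^y$, which is a function of it, and the second drives $V$. We may therefore condition on $Z^y$. For an integer $\lambda\le1/\eta$, put
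\[
h(x)=\frac{1-e^{-\lambda x}}\lambda,\qquad
\gamma_{\lambda,\eta}(u)=\inf_{0<z\le\eta}\frac1{\lambda z}\int_u^{u+z}\psi^0_{u'}(\lambda)du'.
\]
While $V\le\eta$, the drift of $h(V)$ is at most $Ve^{-\lambda V}(\theta-\gamma_{\lambda,\eta}(Z^y))$, and $V/e\le Ve^{-\lambda V}\le h(V)\le V$. Hence
\[
h(V_r)\exp\Big(-\theta r+e^{-1}\int_0^r\gamma_{\lambda,\eta}(Z^y_{r'})dr'\Big),
\]
stopped when $V$ exceeds $\eta$, is a supermartingale given $Z^y$. This proves the second bound, with
\[
\Phi_\eta(y)=\min_{\lambda\le1/\eta}\E\exp\Big(-e^{-1}\int_0^t\gamma_{\lambda,\eta}(Z^y_r)dr\Big).
\]
As $\eta\downarrow0$ and then $\lambda\uparrow\infty$, $\gamma_{\lambda,\eta}$ increases to a function $w$. By Lebesgue's differentiation theorem, $w\ge v$ a.e. So $\Phi_\eta(y)\to0$ by Lemma \ref{occ}. \epf

\section{The exploration of the population}\label{sexp}
\subsection{Explorations}
Let $\Lambda$ be a noise on $Q=[0,a)\times\R_+$. An \emph{exploration} of $\Lambda$ consists of a filtration $(\F_s)$, a stopping time $T_*$ (the duration), a field $L^t(s)$, and adapted c\`adl\`ag processes $\Lambda_s(A)$, additive in the bounded Borel set $A\subset Q$. These must satisfy the three conditions (E1)--(E3).

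\medskip\noindent(E1) The field $L$ is adapted, jointly measurable, continuous and nondecreasing in $s$, with $L^t(0)=0$. For each $s$, the profile $t\mapsto L^t(s)$ is essentially bounded, and the region $D_s=\{(t,u)\in Q:u<L^t(s)\}$ has area $|D_s|=s\wedge T_*$.

\medskip\noindent(E2) Given $\F_s$, the measure $\Lambda-\Lambda_s$ is a noise restricted to $Q\setminus D_s$. That is,
\[
\E\big[e^{i\Lambda(\phi)}\,\big|\,\F_s\big]=\exp\Big(i\Lambda_s(\phi)+\int_{Q\setminus D_s}\Psi_\phi\Big).
\]

By (E2), $\exp(i\Lambda_s(\phi)-\int_{D_s}\Psi_\phi)$ is a bounded martingale. So (E2) holds at bounded stopping times. Also, $\Lambda_s(A)$ is a semimartingale without negative jumps, whose characteristics are those of $\psi_u$ integrated over $D_s\cap A$ \cite[Section II.2]{JS}. It is constant on the time intervals on which $|D_s\cap A|$ is constant, and by Doob's inequality
\begin{equation}\label{doob}
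\E\sup_{r\le s}|\Lambda_r(A)|\le C(m+\sqrt m),\qquad m=\E|D_s\cap A|\le s.
\end{equation}
This defines $\Lambda_s(A)$ for unbounded $A$ as well. We write $\Lambda_s(t,t']$ for $\Lambda_s((t,t']\times\R_+)$, and we put
\[
X^t_s=\Lambda_s(t,a]-L^a(s),\qquad Y^t=X^t+L^t,\qquad X=X^0.
\]

\noindent(E3) The processes $Y^t$ satisfy \eqref{bal}.

\medskip
By Skorokhod's lemma, $L^t(s)=-\inf_{r\le s}X^t_r$. Consequently, for $t<t'$,
\begin{equation}\label{cont}
\sup_{r\le s}|L^t(r)-L^{t'}(r)|\le\sup_{r\le s}|\Lambda_r(t,t']|.
\end{equation}
So $L^t$ and $Y^t$ are continuous in probability in $t$, locally uniformly in $s$.

While $Y^t>0$, no $L^{t'}$ with $t'\le t$ increases. Hence, for $t_0\le t$, the process $X^{t_0}-Y^t=\Lambda(t_0,t]-L^t$ is constant on the intervals where $Y^t>0$. This process has no negative jumps. By considering the last zero of $Y^t_{\cdot-}$, we obtain, for $s\le s'$,
\begin{equation}\label{stack}
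(X^{t_0}-Y^t)_{s'}\ge\min\Big\{(X^{t_0}-Y^t)_s,\ \inf_{[s,s']}X^{t_0}\Big\}.
\end{equation}

\begin{lemma}\label{mean}
Let $T\le T'$ be bounded stopping times such that $X^{t_0}\ge X^{t_0}_T-\eps$ on $[T,T']$. Then $\E[L^t(T')-L^t(T)\,|\,\F_T]\le\eps e^{\theta(t-t_0)}$ for all $t\ge t_0$.
\end{lemma}
\bpf By \eqref{stack}, $L^t(T')-L^t(T)\le\eps+\Lambda_{T'}(t_0,t]-\Lambda_T(t_0,t]$. The conditional mean of the last difference is at most $\theta\int_{t_0}^t\E[L^r(T')-L^r(T)\,|\,\F_T]dr$. Apply Gronwall's lemma. \epf

\subsection{The Ray--Knight theorem}
We do not know a priori that the local times below a level are independent of the noise above it. So we cannot read \eqref{bal} as an It\^o equation in $t$. Instead we freeze the explored region, and compare its boundary with a line.

\begin{proposition}\label{RK}
Consider any exploration. Let $t_0<a$, $y\ge0$ and $\tau=\inf\{s:L^{t_0}(s)>y\}$. For each finite $t\in[t_0,a]$ we have a.s. $L^t(\tau)\le Z_{t_0,t}(y)$, with equality on $\{\tau<\infty\}$.
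\end{proposition}
\bpf Fix $s$ and $c$. Let $T$ be the minimum of $\tau$, of $s$, and of the first time at which $D$ has positive area in $\{u>c\}$. By (E1), it suffices to prove that $L^t(T)\le Z_{t_0,t}(y)$, with equality on $\{T=\tau\}$. We write $Z_t=Z_{t_0,t}(y)$, $\G=\F_T$ and $\Lambda^o=\Lambda-\Lambda_T$.

\noindent{\sc Step 1. Regularity in $t$.} We have
\[
\Lambda_T(t_0,t]=\Lambda((t_0,t]\times[0,c])-\Lambda^o((t_0,t]\times[0,c]).
\]
The first term is a L\'evy process in $t$, and the second has independent increments given $\G$. So the left side has a c\`adl\`ag version. Let $\rho_t$ be the nondecreasing c\`adl\`ag version of $Y^{t_0}_T-Y^t_T$. Then
\begin{equation}\label{ell}
\ell_t=L^{t_0}(T)+\Lambda_T(t_0,t]-\rho_t
\end{equation}
is a c\`adl\`ag version of $L^t(T)$.

Let $\mathcal H_t$ be generated by $\G$ and by the restriction of $\Lambda^o$ to the levels up to $t$. The line $Z$ is adapted to this filtration, and $\ell$, $\rho$ are $\G$--measurable. Put
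\[
V=Z-\ell,\qquad J_t=\int_{t_0}^t\int_0^{Z_{r-}}\Lambda^o(dr,du),\qquad R=V-J-\rho.
\]
Then $J$ is an $(\mathcal H_t)$--semimartingale without negative jumps. Its exponent at time $r$ is $\int\1_{\ell_r<u\le Z_r}\psi_udu$. Note that $V_{t_0}\ge0$.

\noindent{\sc Step 2. Two properties of $R$.} First, $R$ has no positive jumps. Given $\G$, the processes $\Lambda_T((t_0,\cdot\,]\times[0,u])$, for rational $u$, have countably many jump times, and a.s. $\Lambda^o$ has no atom at those times. So every atom of $\Lambda^o$ is an atom of $\Lambda$, and at its time $\Delta Z=\Delta J$ and $\Delta R=0$. Any other atom of $\Lambda$ has rank at most $c$. If its size is $z$, then $\Delta J=0$ and $\Delta(\ell+\rho)=z\ge\Delta Z$.

Second, $R_{t_1}=R_{t_2}$ a.s. on the event that $\ell<u_0<Z$ on $[t_1,t_2]$, for any rationals $t_1<t_2$ and $u_0$. Indeed, the increments of $Z$ and $J$ over $[t_1,t_2]$ are the limits in probability of the sums
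\[
\sum_j\Lambda((r_j,r_{j+1}]\times[0,z_j])\quad\text{and}\quad\sum_j\Lambda^o((r_j,r_{j+1}]\times[0,z_j]),
\]
where $(r_j)$ is a fine partition and $z_j$ is $Z_{r_j}$ rounded up to a fine grid. On our event, $D_T$ has no area in $(r_j,r_{j+1}]\times(z_j,\infty)$. So the two sums differ by $\Lambda_T(t_1,t_2]$, which is the increment of $\ell+\rho$.

It follows that $R$ is nonincreasing on any interval on which $V_r\wedge V_{r-}>0$.

\noindent{\sc Step 3. An upper bound for $V^+$.} Put $\Xi=V_{t_0}+J+\rho$, $k_t=\sup_{r\le t}\Xi_r^-$ and $\bar V=\Xi+k$. If $V_t>0$, consider the last time $r\le t$ with $V_r\wedge V_{r-}\le0$. Step 2 gives $V_t\le\Xi_t-\inf_{[t_0,t]}\Xi$, or $V_t\le\Xi_t$ if there is no such time. Hence $V^+\le\bar V$.

The process $k$ is continuous and increases only when $\bar V=0$. We have $|\psi_u(\lambda)|\le C\lambda^2$ for $\lambda\ge1$, and $(Z-\ell)^+\le\bar V$. So It\^o's formula for $e^{-\lambda\bar V}$ gives
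\[
\E k_t\le\frac1\lambda+C\,\E\int_{t_0}^t\lambda\bar V_re^{-\lambda\bar V_r}dr.
\]
Letting $\lambda\to\infty$, we get $k=0$. Thus $V^+\le\Xi$, and
\begin{equation}\label{Vplus}
\E[V_t^+\,|\,\G]\le V_{t_0}+\rho_t+\E\Big[\int_{t_0}^t\1_{V_r>0}\,(f(Z_r)-f(\ell_r))dr\,\Big|\,\G\Big].
\end{equation}

\noindent{\sc Step 4. Conclusion.} On $\{T=\tau\}$ we have $V_{t_0}=0$ and $Y^{t_0}_T=0$, so that $\rho=0$. On this event, \eqref{Vplus} and Gronwall's lemma give $Z\le\ell$.

Optional stopping in $s$ gives $\E\Lambda_T(t_0,t]=\E\int_{t_0}^tf(\ell_r)dr$. Hence, by \eqref{ell},
\[
\E V_t=\E[V_{t_0}+\rho_t]+\E\int_{t_0}^t(f(Z_r)-f(\ell_r))dr.
\]
Subtracting this from the expectation of \eqref{Vplus}, we find $\E V_t^-\le\theta\int_{t_0}^t\E V_r^-dr$. So $\ell\le Z$ a.s. \epf

\begin{corollary}\label{uniq}
Two explorations of the same noise have the same processes $L^t$ and $\Lambda_\cdot(A)$, up to the smaller of their durations.
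\end{corollary}
\bpf Let $L,L'$ be the two fields, and work on $\{s\le T_*\wedge T_*'\}$. If $L^{t_0}(s)<y<L'^{\,t_0}(s)$ for a rational $y$, then Proposition \ref{RK} gives $L^t(s)\le Z_{t_0,t}(y)\le L'^{\,t}(s)$ for $t\ge t_0$. So $L^t(s)-L'^{\,t}(s)$ a.s. does not take opposite signs at two given levels. By Fubini's theorem it has a.e. a constant sign. Its integral is $0$, so it vanishes for a.e. $t$, and then for each $t$ by \eqref{cont}.

Let $D^n$ be the union of the dyadic squares of order $n$ which meet $D_s$ in positive area, and let $A$ be a bounded dyadic rectangle. By Step 1 above, the profile has a c\`adl\`ag version, so $|A\cap D^n\setminus D_s|\to0$. By (E2), $\Lambda(A\cap D^n)\to\Lambda_s(A)$ in probability. Thus $\Lambda_s$ is determined by $\Lambda$ and $D_s$. \epf

The proof uses only almost sure relations between each exploration and $\Lambda$. It therefore applies to two copies which are conditionally independent given $\Lambda$. In particular, an exploration of infinite duration is a measurable function of the noise.

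\subsection{The case $a<\infty$}
\begin{proposition}\label{exist}
If $a<\infty$, there is an exploration of infinite duration.
\end{proposition}
\bpf {\sc Step 1. An approximate exploration.} Let $n$ be a power of $2$, and let $h=a/n$. For $1\le k\le n$, put $\xi_k(y)=\Lambda(((k-1)h,kh]\times[0,y])$. These processes have no negative jumps. So we can choose $\eta\le n^{-2}$ such that, outside an event of probability $1/n$, none of them decreases by more than $n^{-2}$ over an interval of length at most $\eta$ in $[0,1+n^2/a]$.

The state of the scheme is a vector $(\ell_0,\dots,\ell_n)$, initially $0$. The mass waiting in the $k$--th strip is
\[
w_k=\ell_{k-1}+\xi_k(\ell_k)-\ell_k.
\]
At each step, take the largest $k\ge1$ with $w_k>0$, and increase $\ell_k$ by $\eta$, at speed $1/h$. If there is no such $k$, increase $\ell_0$ by $\eta$ instantaneously.

Put $L^t_n=\ell_{\lceil t/h\rceil}$. Let $D^n_s$ be the corresponding region, let $\Lambda^n_s(A)=\Lambda(A\cap D^n_s)$, and take the filtration generated by these variables. Then $|D^n_s|=s$. Each choice depends only on the noise already revealed, so (E2) and \eqref{doob} hold.

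Outside the exceptional event, and up to time $n$, we have $w_k\ge-2n^{-2}$. Indeed, $w_k$ decreases only during a step which began with $w_k>0$. For $t=kh$,
\[
Y^t:=\sum_{j>k}w_j=\Lambda^n(t,a]+\ell_k-\ell_n,
\]
and $Y^t\le\eta$ whenever $\ell_k$ increases. So, for grid points $t\le t'$,
\begin{equation}\label{appr}
Y^t\ge Y^{t'}-\frac2n,\qquad\Big|L^t_n(s)+\inf_{r\le s}\big(\Lambda^n_r(t,a]-L^a_n(r)\big)\Big|\le\frac2n.
\end{equation}

\noindent{\sc Step 2. Estimates.} We discard the exceptional event. By \eqref{appr}, inequality \eqref{cont} holds at grid points up to an error $4/n$. Averaging it over $t'$ and using \eqref{doob}, we get $\E L^t_n(s)\le C_s$. A second use of \eqref{doob} then gives
\begin{equation}\label{equi}
\E\sup_{r\le s}|L^t_n(r)-L^{t'}_n(r)|\le C_s\sqrt{|t-t'|+1/n}.
\end{equation}
The average of $L^{t'}_n$ over an interval of levels of length $\eps$ is $1/\eps$--Lipschitz in $s$. So \eqref{equi} shows that each sequence $(L^t_n)_n$ is tight, with continuous limit points. The sequences $(\Lambda^n_\cdot(A))_n$ are tight by Aldous' criterion.

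We also need a uniform bound on the profile. Let $T$ be the minimum of $s$ and of the time at which $\max_{k\ge1}\ell_k$ reaches $c$. By \eqref{appr}, $\ell_k\le\ell_0+\Lambda^n(0,kh]+2/n$. The drift part of $\Lambda^n_T(0,kh]$ is at most $\theta s$. Its martingale part is the conditional expectation, given $\F_T$, of the centred variable $\Lambda((0,kh]\times[0,c])$. By the inequalities of Jensen and Doob, the maximum over $k$ of the martingale parts has mean at most $C\sqrt c$. Therefore
\begin{equation}\label{box}
\limsup_n\P\Big(\max_{k\ge1}\ell_k(s)\ge c\Big)\le C_s(1+\sqrt c)/c.
\end{equation}

\noindent{\sc Step 3. Passage to the limit.} Consider the levels $t$ which are dyadic multiples of $a$, and a countable generating family of rectangles $A$ which includes the corresponding strips. Along a subsequence, $(\Lambda,\Lambda^n_\cdot(A),L^t_n)$ converges jointly in law. By Skorokhod's representation we may assume that it converges a.s.

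By \eqref{equi}, the limit $L^t$ extends to all levels, continuously in probability, and $|D^n_s\triangle D_s|\to0$ in probability. Together with \eqref{box}, this gives (E1). Test (E2) against bounded continuous functionals of the past, and let $n\to\infty$. This gives (E2) for the filtration of the limit processes, and \eqref{doob} extends it to all Borel sets. Finally, \eqref{appr} and Skorokhod's lemma give (E3) at dyadic levels, hence at all levels by continuity in probability. \epf

\subsection{The case $a=\infty$}
\begin{lemma}\label{env}
Assume \eqref{F}, and fix $x,s>0$. There are a finite random variable $m$ and a bounded, integrable random function $\bar\ell$ tending to $0$, both functions of the noise, with the following property. On $\{m\le a\}$, every exploration satisfies $L^t(s\wedge S_x)\le\bar\ell(t)$, a.s. for each $t$.
\end{lemma}
\bpf Let $y$ be a starting point as in \eqref{F}. Call $k\in\mathbb N$ good if $Z_{k,\cdot}(y)$ is integrable. The lines $Z_{k,k+\cdot}(y)$ form a stationary ergodic sequence. So there is a.s. an integer $m$ such that
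\[
\sum_{k<m,\ k\text{ good}}\int_k^{k+1}Z_{k,t}(y)dt>s.
\]
If $L^k(s\wedge S_x)>y$ for all good $k<m$, Proposition \ref{RK} would give $|D_s|>s$. So $L^k(s\wedge S_x)\le y$ for one of them. By the same proposition, we may take
\[
\bar\ell(t)=Z^x_t\1_{t\le m}+\sum_{k<m,\ k\text{ good}}Z_{k,t}(y)\1_{t\ge k}.
\]
\epf

\begin{proposition}\label{existinf}
If $a=\infty$ and \eqref{F} holds, there is an exploration of infinite duration.
\end{proposition}
\bpf Let $L_n$ be the exploration of $[0,n)\times\R_+$. The bounds which follow from \eqref{doob} and \eqref{cont} are uniform in $n$. In particular $(L^0_n(s))_n$ is tight, so $S_x>s$ with high probability when $x$ is large. By Lemma \ref{env}, the profiles $L_n(s)$ are then bounded by $\bar\ell$ for large $n$. So they are uniformly bounded in probability, no area escapes to infinite height, and $L^n_n(s)\to0$ in probability. Step 3 of the previous proof now applies, with no error terms. \epf

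\section{The height process}\label{sH}
We say that an exploration \emph{has a height process} if $L$ is the occupation density of a predictable process $H$ on $[0,T_*]$. In that case, with $U_s=L^{H_s}(s)$, the continuity of $L^t$ gives, for $s\le T_*$ and Borel $F\ge0$,
\begin{equation}\label{area}
\int_0^sF(H_r,U_r)dr=\int dt\int_0^sF(t,L^t(r))\,dL^t(r)=\int_{D_s}F.
\end{equation}
So $\xi_s=\Lambda_s(Q)$ has the characteristics prescribed by \eqref{xi}, and it takes that form on an extension of the probability space. Moreover,
\begin{equation}\label{push}
\Lambda_s(A)=\int_0^s\1_A(H_r,U_r)\,d\xi_r,
\end{equation}
because the integrals of $\1_{A^c}(H,U)$ against $\Lambda_\cdot(A)$, and of $\1_A(H,U)$ against $\Lambda_\cdot(A^c)$, have zero characteristics. Thus $(H,\xi)$ solves \eqref{xi}--\eqref{bal} up to time $T_*$.

\begin{lemma}\label{dust}
An exploration has a height process if and only if, for all $t$ and a.e. $t'>t$,
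\begin{equation}\label{nodust}
\int\1_{\{Y^t_s=0\}}\,dL^{t'}(s)=0\quad\text{a.s.}
\end{equation}
In that case, for each $t$ and a.e. $s\le T_*$, we have $Y^t_s>0$ if and only if $H_s>t$.
\end{lemma}
\bpf The measure $\kappa(ds,dt')=dL^{t'}(s)dt'$ has Lebesgue measure on $[0,T_*]$ as its first marginal. By \eqref{bal}, it does not charge $\{Y^t_s>0,\ t'\le t\}$. Under \eqref{nodust}, it does not charge $\{Y^t_s=0,\ t'>t\}$ either. It is then carried by the graph of $H_s=a\wedge\inf\{t\in\mathbb Q_+:Y^t_{s-}=0\}$. This proves sufficiency and the last assertion.

Conversely, let $H$ be a height process, and let $t<r<t'$. The semimartingale $R=Y^r-Y^{t'}=\Lambda(r,t']+L^r-L^{t'}$ satisfies $0\le R\le Y^t$. By the Meyer--Tanaka formula \cite[Section IV.7]{Pr}, $\int\1_{R_{s-}=0}\,dR_s$ is nondecreasing. The predictable set $E=\{s:Y^t_{s-}=0,\ H_s\ge t'\}$ is contained in $\{R_{s-}=0\}$. By \eqref{push}, $\int\1_E\,d\Lambda(r,t']=0$. Therefore
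\[
\int\1_E\,dL^{t'}\le\int\1_E\,dL^r.
\]
The integral of the right side over $r\in(t,t')$ is $\int\1_E\1_{t<H_s<t'}ds=0$. So the left side vanishes. For a.e. $t'$, the measure $dL^{t'}$ is carried by $\{H=t'\}$, and \eqref{nodust} follows. \epf

\subsection{The case of finite variation}
\begin{proposition}\label{fv}
Suppose that $\int_Iv<\infty$ for an open interval $I$. Let $y<y'$ belong to $I$, let $0<t_1<a$, and let $E$ be the event that $Z^y$ and $Z^{y'}$ stay in $I$ during $[0,t_1]$. If an exploration has a height process, then $\P(E,\ S_{y'}<\infty)=0$.
\end{proposition}
\bpf We work on $E\cap\{S_{y'}<\infty\}$, in the time interval $[S_y,S_{y'}]$. Fix $t\le t_1$. By Proposition \ref{RK}, all the ranks explored below level $t$ belong to $I$. So $\Lambda(0,t]$ has the same increments as $\Lambda((0,t]\times I)$. Since $\int_Iv<\infty$, the latter is the sum of its jumps and of an absolutely continuous process.

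Thus $R=Y^0-Y^t=\Lambda(0,t]+L^0-L^t$ has finite variation. The continuous part of $dR$ therefore does not charge the level set $\{R=0\}$, which contains $\{Y^0=0\}$. By Lemma \ref{dust}, the set $\{Y^0=0\}$ is Lebesgue null. Hence
\[
\int_{S_y}^{S_{y'}}\1_{\{Y^0_s=0\}}\,dL^t(s)=\int_{S_y}^{S_{y'}}\1_{\{Y^0_s=0\}}\,dL^0(s)=y'-y>0.
\]
This contradicts \eqref{nodust}, unless our event is null. \epf

\subsection{The case of infinite variation}
\begin{proposition}\label{iv}
Under \eqref{V}, every exploration has a height process.
\end{proposition}
\bpf Fix $t_0<t<a$. Let $\mathcal C$ be the image of the measure $\1_{\{Y^{t_0}_s=0\}}dL^t(s)$ under the map $s\mapsto L^{t_0}(s)$. By Lemma \ref{dust}, we have to show that $\mathcal C=0$.

The measure $\mathcal C$ has no atoms. Indeed, let $T$ be the first zero of $Y^{t_0}$ after a rational time, and let $T'=\inf\{s>T:L^{t_0}(s)>L^{t_0}(T)\}$. Then $X^{t_0}\ge X^{t_0}_T$ on $[T,T']$. By Lemma \ref{mean} with $\eps=0$, $L^t$ is constant on $[T,T']$. Any zero of $Y^{t_0}$ in the interior of an interval of constancy of $L^{t_0}$ belongs to one of these countably many intervals.

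Fix $x>0$ and $\eta,\delta\in(0,1)$. We use Lemma \ref{gap} with the time $t-t_0$. Consider the points $y_i=y_0+i\delta$ which are at most $x$. The shift $y_0\in(0,\delta)$ can be chosen so that $\delta\sum_i\Phi_\eta(y_i)\le\int_0^x\Phi_\eta$. Put $V^i=Z_{t_0,\cdot}(y_i+\delta)-Z_{t_0,\cdot}(y_i)$. Proposition \ref{RK} gives $\mathcal C((y_i,y_i+\delta])\le V^i_t$. Hence
\[
\mathcal C([0,x])\le\sum_iV^i_t\,\1_{\{\sup V^i\le\eta\}}+\Big(1+\sum_i\1_{\{\sup V^i>\eta\}}\Big)\sup_{y\le x}\mathcal C([y,y+\delta]),
\]
where the suprema of $V^i$ are taken over $[t_0,t]$.

By Lemma \ref{gap}, the first sum has mean at most $e^{1+\theta t}\int_0^x\Phi_\eta$, and the second has a mean which stays bounded as $\delta\to0$. The last factor tends to $0$, because $\mathcal C$ is locally finite and has no atoms. So $\E[\mathcal C([0,x])\wedge1]\le e^{1+\theta t}\int_0^x\Phi_\eta$. Let $\eta\to0$. \epf

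\subsection{The height process as a functional of $X$}
Put $\sigma_q=\inf\{s\ge q:\inf_{[q,s]}X\le X_q-\eps\}$, so that $A^\eps_s=\eps^{-1}|\{q\le s:s<\sigma_q\}|$. Throw \emph{marks} on the time axis, according to an independent Poisson process $P$ of rate $\alpha/\eps$. Let $G_s$ be the maximum of $X_s-X_q+\eps$ over the marks $q$ with $q\le s<\sigma_q$, and let $G_s=0$ if there is no such mark. We write $\E'$ and $\P'$ for the average over the auxiliary randomness only. Then
\begin{equation}\label{G}
dG_s=\1_{G_{s-}>0}\,dX_s+(\eps-G_{s-})^+dP_s,\qquad\P'(G_{s-}=0)=e^{-\alpha A^\eps_s}.
\end{equation}

\begin{proposition}\label{formula}
If an exploration has a height process, then \eqref{LJ} holds on $[0,T_*]$.
\end{proposition}
\bpf Fix $s$. All the integrals in time are taken over $[0,T]$, where $T=s\wedge T_*$.

\noindent{\sc Step 1.} We show that
\begin{equation}\label{small}
\E\int\1_{0<G_r<\eps}\,dr\to0\quad\text{as }\eps\to0.
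\end{equation}
Take a grid of levels $t_j=j\delta$, which contains $a$ if $a<\infty$. For a time $q$, let $j=j(q)$ be the first index with $Y^{t_j}_q\le\eps$.

If $0<G_r<\eps$, there is a mark $q$ with $q\le r<\sigma_q$ and $X_r<X_q$. Then \eqref{stack} gives $Y^{t_j}_r<\eps$. By Lemma \ref{dust}, for a.e. such $r$, either $H_r\le t_j$, or $r$ belongs to the set
\[
K_\eps=\{r:0<Y^{t_i}_r<\eps\text{ for some }i\}.
\]
For a.e. $r$, only finitely many $Y^{t_i}_r$ are positive. So $\E|K_\eps\cap[0,T]|\to0$.

If $j=0$, the times with $H_r\le t_j$ form a null set. If $j\ge1$, then on $[q,\sigma_q]$ the process $Y^{t_{j-1}}$ stays positive, and $X^{t_{j-1}}$ has the same increments as $X$. So $H>t_{j-1}$ a.e. on that interval. By Lemma \ref{mean}, the time it spends with $H\le t_j$ before $T$ has conditional mean at most $\delta\eps e^{\theta\delta}$. Summing over the marks gives at most $\alpha s\delta e^{\theta\delta}$. Since $\delta$ is arbitrary, \eqref{small} follows.

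\noindent{\sc Step 2.} Let $\mathbf e$ be an independent exponential level with parameter $\mu\ge0$. Put $Y^t=0$ for $t\ge a$, and $\widehat Y=Y^{\mathbf e}\vee G$.

The process $Y^{\mathbf e}$ has the same increments as $X$ while it is positive, and its jumps do not exceed those of $X$. So it cannot overtake $G$ while $G>0$, and
\[
d\widehat Y=\1_{G_->0}\,dX+\1_{G_-=0}\,dY^{\mathbf e}+(\eps-\widehat Y_-)^+dP.
\]
Put $k_r=e^{-\mu H_r-\alpha A^\eps_r}$. By Lemma \ref{dust}, $\P'(\widehat Y_r=0)=k_r$ for a.e. $r$. Also $\int\mu e^{-\mu t}dL^t(r)\,dt=\mu e^{-\mu H_r}dr$, the integral being over $t<a$. Taking expectations, we obtain for $\varphi(\mu,\alpha)=\E\widehat Y_T$ the formula
\[
\varphi(\mu,\alpha)=\E\int\big[(1-k_r)b(U_r)+(\mu+\alpha)k_r\big]dr-\E\int\big(1-e^{-\mu a-\alpha A^\eps_r}\big)dL^a(r)+o(1).
\]
The error term is at most $\alpha\E\int\1_{0<\widehat Y_r<\eps}dr$. It tends to $0$ by \eqref{small} and dominated convergence.

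\noindent{\sc Step 3.} Let $F_1$ and $F_2$ be the $\P'$--distribution functions of $Y^{\mathbf e}_T$ and $G_T$, with both parameters equal to $\alpha$. Doubling a parameter squares the corresponding function. Hence
\[
2\varphi(\alpha,\alpha)-\varphi(2\alpha,0)-\varphi(0,2\alpha)=\E\int_0^\infty(F_1-F_2)^2dy\ge0.
\]
Now insert the formula of Step 2. The terms in $dL^a$ add up to $-\E\int(e^{-\alpha a}-e^{-\alpha A^\eps_r})^2dL^a(r)\le0$. What remains is
\[
\E\int(2\alpha-b(U_r))\big(e^{-\alpha H_r}-e^{-\alpha A^\eps_r}\big)^2dr\le o(1).
\]
Taking $\alpha>\theta$ concludes the proof. \epf

\begin{proposition}\label{converse}
Let $a=\infty$ and $v=\infty$ a.e. Suppose that, up to a bounded stopping time, $(H,\xi)$ has the regularity required of a solution and satisfies \eqref{xi} and \eqref{LJ}. Then \eqref{bal} holds up to that time, after a change of $L^t$ on a null set of levels.
\end{proposition}
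\bpf Here $X=\xi$. Let $s_0$ bound the stopping time. A mark decreases $e^{-G/\eps}$ by at most $1$. So It\^o's formula and \eqref{G} give
\[
\E\int\1_{0<G_r<\eps}\ \eps\psi^0_{U_r}(1/\eps)\,dr\le e(\eps+\alpha s_0+\theta s_0).
\]
By \eqref{area}, $\eps\psi^0_{U_r}(1/\eps)\uparrow\infty$ for a.e. $r$. So \eqref{small} holds. Averaging \eqref{G} over the marks, and using \eqref{LJ} and the stochastic Fubini theorem, we get
\[
\E'G_s\longrightarrow\int_0^s(1-e^{-\alpha H_r})d\xi_r+\alpha\int_0^se^{-\alpha H_r}dr=\int_0^\infty\alpha e^{-\alpha t}\,Y^t_s\,dt
\]
in probability, uniformly in $s$.

On the other hand, $\P'(G_s\le y)=e^{-\alpha F_s(y)}$, where
\[
F_s(y)=\eps^{-1}\big|\{q\le s:\ s<\sigma_q,\ X_s-X_q+\eps>y\}\big|\le A^\eps_s.
\]
This function vanishes for $y\ge y_s:=X_s-\inf_{[0,s]}X+\eps$. So $\E'G_s=\int(1-e^{-\alpha t})\rho^\eps_s(dt)$, where $\rho^\eps_s$ is the image under $F_s$ of Lebesgue measure on $[0,y_s]$.

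Along a subsequence, a.s. and for a.e. $s$, we have $A^\eps_s\to H_s$, and the convergence of $\E'G_s$ holds for all rational $\alpha>0$. Any weak limit point $\rho_s$ of $\rho^\eps_s$ is a positive measure on $[0,H_s]$. By uniqueness of Laplace transforms, $Y^t_s=\rho_s((t,\infty))$ for a.e. $t$.

By right continuity in $s$, it follows that $Y^t\ge Y^{t'}\ge0$ for a.e. $t<t'$. It also follows that $\int Y^t_s\1_{H_s\le t}\,ds=0$ for a.e. $t$, that is, $\int_0^tdr\int Y^t\,dL^r=0$. For a.e. $t$, the measures $\delta^{-1}\int_{t-\delta}^tdL^r\,dr$ converge weakly to the diffuse measure $dL^t$. Since $Y^t$ is c\`adl\`ag, we get $\int Y^t\,dL^t=0$.

Thus $L^t(s)=-\inf_{r\le s}\int_0^r\1_{H_q>t}\,d\xi_q$ for a.e. $t$. We take this as the definition of $L^t$ for all $t$. Then \eqref{bal} holds at all levels, by continuity in probability. \epf

\subsection{The general case}\label{sgen}
We now return to the assumptions of the Introduction, namely \eqref{hyp} and the absence of explosion.

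\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For $a<\infty$, the system \eqref{xi}--\eqref{bal} has a solution if and only if \eqref{V} holds. If $a=\infty$ and \eqref{V} holds, it has a solution if and only if \eqref{F} holds.
\item[(ii)] The solution is unique in law. On an extension of its probability space there is a noise $\Lambda$, of which $(H,\xi)$ is a measurable function, and which has the following property. For all $x\ge0$ and all finite $t\le a$, the solution $Z^x$ of \eqref{Z} driven by $\Lambda$ satisfies a.s.
\[
S_x=\int_0^aZ^x_r\,dr,\qquad L^t(S_x)=Z^x_t\quad\text{on }\{S_x<\infty\}.
\]
In particular, for $a<\infty$, the field $\{L^t(S_x),\ 0\le t\le a,\ x\ge0\}$ solves the collection of SDEs \eqref{Z} on $[0,a]$.
\item[(iii)] Every solution satisfies \eqref{LJ}. If $a=\infty$ and $v=\infty$ a.e., then \eqref{bal} may be replaced, in the definition of a solution, by \eqref{LJ} together with $L^0(s)=-\inf_{[0,s]}\xi$.
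\end{enumerate}
\end{theorem}
\bpf For $c\ge1$, we obtain a noise $\Lambda^c$ from $\Lambda$ as follows. On $\{u\le c\}$ we replace each jump $z$ by $z\wedge c$. On $\{u>c\}$ we use an independent white noise. The coefficients of $\Lambda^c$ are bounded, and they satisfy \eqref{V} if the original ones do. The lines of $\Lambda$ and $\Lambda^c$ agree until they exceed $c$. Since integrable lines are bounded, $\Lambda^c$ inherits \eqref{F} when $c$ is large.

For a solution, let $T_c$ be the minimum of $S_c$, of the first time at which $D$ has positive area in $\{u>c\}$, and of the time of the first jump of $\xi$ of size at least $c$. Then $T_c\uparrow\zeta$.

\noindent{\sc Step 1. Proof of (ii) and (iii).} Given a solution, define $\Lambda_s(A)$ by \eqref{push}. By \eqref{area}, $\exp(i\Lambda_s(\phi)-\int_{D_s}\Psi_\phi)$ is a bounded martingale. With an independent noise $\Lambda'$, put
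\[
\Lambda(A)=\Lambda_{\zeta-}(A)+\Lambda'(A\setminus D_{\zeta-}).
\]
Optional stopping gives (E2). At $s=0$, this shows that $\Lambda$ is a noise. The same argument applies after truncation of the jumps. So the solution stopped at $T_c$, with its last jump truncated, is an exploration of $\Lambda^c$.

By Corollary \ref{uniq}, two solutions which are coupled through the same noise agree up to the smaller of their lifetimes. The lifetimes are then equal, since $L^0$ explodes at a finite lifetime. This proves uniqueness in law, and the measurability with respect to $\Lambda$.

Letting $c\to\infty$ in Proposition \ref{RK}, we get $L^t(s)\le Z^x_t$ for $s<S_x$, and $L^t(S_x)=Z^x_t$ on $\{S_x<\infty\}$. Since $s=\int_0^aL^t(s)dt$, the formula for $S_x$ follows, whether $S_x$ is finite or not. Assertion (iii) follows from Propositions \ref{formula} and \ref{converse}, applied up to $T_c\wedge c$.

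\noindent{\sc Step 2. The conditions in (i) are necessary.} Let $a<\infty$, and suppose that $\int_Iv<\infty$. For small $t_1$, the event $E$ of Proposition \ref{fv} has positive probability. If there were a solution, then (ii) would give $S_{y'}<T_c$ for all large $c$, a.s. This contradicts Proposition \ref{fv}.

Let $a=\infty$, and suppose that there is a solution. It explores a positive area before some $T_c$. So there are $t_0$, $y>0$ and $c$ such that, with positive probability, $L^{t_0}$ exceeds $y$ before $T_c$. By Proposition \ref{RK}, the line issued from $(t_0,y)$ is then integrable. This is \eqref{F}.

\noindent{\sc Step 3. The conditions in (i) are sufficient.} By Propositions \ref{exist}, \ref{existinf} and \ref{iv}, for each large $c$ there is a solution $(H^c,\xi^c)$ for the truncated coefficients, which explores $\Lambda^c$.

Fix $s$ and $x$. Let $\bar\ell=Z^x$ if $a<\infty$. If $a=\infty$, let $\bar\ell$ be the function built from the lines of $\Lambda$ in the proof of Lemma \ref{env}. On the event $\{\sup\bar\ell<c_1\}$, these lines are also lines of $\Lambda^c$, for all $c\ge c_1$. So the ranks of the $c$--th solution stay below $c_1$ up to time $s\wedge S_x$. While the ranks stay below $c_1$, a jump of size at least $c_0$ occurs before time $s$ with probability at most $s\,\bar\pi_{c_1}(c_0/2)$.

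Choose first $c_1$ and then $c_0$ large. For the $c$--th solution, $\P(T_{c_0}\le s\wedge S_x)$ is then arbitrarily small, uniformly in $c\ge c_0$. Stopped at $T_{c_0}$, all these solutions are explorations of $\Lambda^{c_0}$, so they agree by Corollary \ref{uniq}.

Hence, as $c\to\infty$, the solutions restricted to $[0,s\wedge S_x]$ converge in total variation. The limit is defined on $[0,\zeta)$, where $\zeta=\lim_xS_x$. It has locally bounded ranks, and it satisfies \eqref{bal}. Up to each $T_{c_0}$ it has the characteristics prescribed by \eqref{xi}, since the corresponding bounded exponential martingales pass to the limit. It is therefore a solution. \epf

\begin{thebibliography}{99}
\bibitem{ADV} {\sc R. Abraham, J.--F. Delmas and G. Voisin} Pruning a L\'evy continuum random tree, \emph{Electron. J. Probab.} {\bf15}, 1429--1473, 2010.
\bibitem{AHS} {\sc E. A\"id\'ekon, Y. Hu and Z. Shi} An infinite-dimensional representation of the Ray--Knight theorems, \emph{Sci. China Math.} {\bf67}, 149--162, 2024.
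\bibitem{BP} {\sc M. Ba and E. Pardoux} Branching processes with interaction and a generalized Ray--Knight theorem, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf51}, 1290--1313, 2015.
\bibitem{BFF} {\sc J. Berestycki, M.C. Fittipaldi and J. Fontbona} Ray--Knight representation of flows of branching processes with competition by pruning of L\'evy trees, \emph{Probab. Theory Relat. Fields} {\bf172}, 725--788, 2018.
\bibitem{DL} {\sc D. Dawson and Z. Li} Stochastic equations, flows and measure-valued processes, \emph{Ann. Probab.} {\bf40}, 813--857, 2012.
\bibitem{De} {\sc J.--F. Delmas} Height process for super-critical continuous state branching process, \emph{Markov Process. Relat. Fields} {\bf14}, 309--326, 2008.
\bibitem{DLG} {\sc T. Duquesne and J.--F. Le Gall} \emph{Random trees, L\'evy processes and spatial branching processes}, Ast\'erisque {\bf281}, 2002.
\bibitem{JS} {\sc J. Jacod and A.N. Shiryaev} \emph{Limit theorems for stochastic processes}, 2nd ed., Springer 2003.
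\bibitem{LePW} {\sc V. Le, E. Pardoux and A. Wakolbinger} Trees under attack: a Ray--Knight representation of Feller's branching diffusion with logistic growth, \emph{Probab. Theory Relat. Fields} {\bf155}, 583--619, 2013.
\bibitem{LL} {\sc J.--F. Le Gall and Y. Le Jan} Branching processes in L\'evy processes: the exploration process, \emph{Ann. Probab.} {\bf26}, 213--252, 1998.
\bibitem{LLZ} {\sc P.--S. Li, Z. Li and W. Zhang} Stochastic integral representations for the Ray--Knight theorem of the L\'evy forest, arXiv:2512.06884, 2025.
\bibitem{LYZ} {\sc P.--S. Li, X. Yang and X. Zhou} A general continuous-state nonlinear branching process, \emph{Ann. Appl. Probab.} {\bf29}, 2523--2555, 2019.
\bibitem{LPW} {\sc Z. Li, E. Pardoux and A. Wakolbinger} The height process of a continuous state branching process with interaction, \emph{J. Theoret. Probab.} {\bf35}, 142--185, 2022; arXiv:1904.04151.
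\bibitem{Pr} {\sc P. Protter} \emph{Stochastic integration and differential equations}, 2nd ed., Springer 2004.
\bibitem{SS} {\sc O. Schramm and S. Sheffield} A contour line of the continuum Gaussian free field, \emph{Probab. Theory Relat. Fields} {\bf157}, 47--80, 2013.
\bibitem{TW} {\sc B. T\'oth and W. Werner} The true self-repelling motion, \emph{Probab. Theory Relat. Fields} {\bf111}, 375--452, 1998.
\bibitem{Wa} {\sc J. Warren} Branching processes, the Ray--Knight theorem, and sticky Brownian motion, \emph{S\'eminaire de Probabilit\'es XXXI}, Lecture Notes in Math. {\bf1655}, 1--15, 1997.
\bibitem{Yu} {\sc Y. Yu} The polynomially self-repelling motion, arXiv:2610.38591, 2026.
\end{thebibliography}
\end{document}
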